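# Exact Conditions for Joint Source-Channel Coding and the Limits of the Information Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a general source $\mathbf V$ with countable alphabet and a general channel $\mathbf W$ with abstract alphabets, Han gave a sufficient condition and a necessary condition for $\varepsilon$-transmissibility which differ in the sign of a vanishing term. We resolve this gap. First, we show that his sufficient condition for transmissibility becomes necessary once the contribution of the transmitted source output is removed from the output distribution, and we give an exact condition for every $0\le\varepsilon<1$. Second, we prove that some such change is unavoidable. The ordinary information spectra determine the minimum error probability to within $1/e$, and there are two channels with identical spectra at every block length whose error probabilities tend to $0$ and $1/e$. Third, we characterize the sources for which the spectra of the channel always determine the minimum error probability asymptotically, and for these sources we give a formula in which source and channel enter separately. Finally, we obtain a single-letter necessary and sufficient condition for a stationary memoryless source to be transmissible over a discrete memoryless channel, including the case where entropy equals capacity.

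**Index terms:** general source, general channel, joint source-channel coding, information spectrum, transmissibility, Feinstein's lemma, domination, transmission at capacity

# 1 Introduction

A source $\mathbf V=\{V^n\}_{n=1}^\infty$ is *transmissible* over a channel $\mathbf W=\{W^n\}_{n=1}^\infty$ if it can be reproduced from the channel output with vanishing probability of error. In the stationary memoryless case, Shannon [1] showed that this is possible when the entropy is below the capacity and impossible when it is above. Vembu, Verdú and Steinberg [2] posed the question for arbitrary sources and channels. Han [3] then proved that the condition

$$\limsup_{n\to\infty}\Pr\left\{\frac1n\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}\le\frac1n\log\frac1{P_{V^n}(V^n)}\pm\gamma_n\right\}\le\varepsilon\quad\text{for some input }\mathbf X \tag{1.1}$$

is sufficient for $\varepsilon$-transmissibility with the plus sign and necessary with the minus sign, where

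$$\gamma_n>0,\qquad\gamma_n\to0,\qquad n\gamma_n\to\infty. \tag{1.2}$$

The sign matters. A fair coin sent over a noiseless binary channel violates the sufficient condition. Example 6.1 gives a channel with four inputs for which the fair coin satisfies the necessary condition and is not transmissible.

Later work has sharpened both bounds. Random-coding bounds and converses were refined by Tauste Campo et al. [5], Kostina and Verdú [6], and Li and Anantharam [7]. Vazquez-Vilar et al. [8] showed that the converse is an identity for each *fixed* code if the output distribution is optimized. Elkayam and Feder [9] recently obtained such an identity from pairwise error probabilities, together with a direct bound at a rate offset of one nat. Wang, Ingber and Kochman [10] and Yaguchi and Hayashi [11] found the second-order asymptotics for memoryless and Markov sources. These results leave open whether *any* condition on the spectra in (1.1) can be both necessary and sufficient, and for which sources this happens.

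The present paper answers both questions. Section 3 contains four one-shot lemmas, the first of which is the best possible form of the generalized Feinstein lemma. In Section 4 we give an exact condition for transmissibility by a small change in (1.1). We then prove that no condition on the unchanged spectra is exact, and that their worst-case ambiguity about the error probability is precisely $1/e$.

In Section 5 we extend the exact condition to all $\varepsilon$. We also show that the channel spectra suffice for every channel if and only if the source is *diffuse*, which means that its entropy spectrum, apart from one source output, has vanishing mass on intervals of bounded unnormalized length. For such sources we obtain an exact $\varepsilon$-version of domination, a type of condition that was available in [3] only for $\varepsilon=0$. Finally, in Section 6, we decide transmissibility for every stationary memoryless source and discrete memoryless channel.

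# 2 Basic Notation and Definitions

## 2.1 General Source and General Channel

As in [3, Remark 2.1], the alphabets may depend on $n$. The source variable $V^n$ takes values in a countable set, from which we discard the points of probability zero. The channel $W^n$ is a transition kernel between standard Borel spaces. Logarithms are natural.

A *channel input* $X^n$ may be arbitrarily correlated with $V^n$, and its output $Y^n$ satisfies the Markov condition $V^n\to X^n\to Y^n$. As in [3], we consider inputs with $P_{X^nY^n}\ll P_{X^n}\times P_{Y^n}$, which include all discrete inputs, and we read ratios of measures as Radon-Nikodym derivatives. Put

$$\iota_n(v)=\log\frac1{P_{V^n}(v)},\qquad i_n(x,y)=\log\frac{W^n(y|x)}{P_{Y^n}(y)},\qquad U_n=e^{i_n-\iota_n}.$$

Without arguments, $\iota_n$ and $i_n$ mean $\iota_n(V^n)$ and $i_n(X^n,Y^n)$.

## 2.2 Joint Source-Channel Coding

Let $\varepsilon_n^*=\varepsilon_n^*(\mathbf V,\mathbf W)$ be the infimum of $\Pr\{\psi(Y^n)\ne V^n\}$ over all encoders $X^n=\varphi(V^n)$ and decoders $\psi$.

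**Definition 2.1** For $0\le\varepsilon<1$, the source $\mathbf V$ is *$\varepsilon$-transmissible* over $\mathbf W$ if $\limsup_n\varepsilon_n^*\le\varepsilon$. It is *transmissible* if this holds with $\varepsilon=0$.

## 2.3 Spectra

The *spectra* of $W^n$ are the distributions of $i_n$ under all channel inputs. Their lower envelope is the nondecreasing function

$$G_n(t)=\inf_{X^n}\Pr\{i_n\le t\}.$$

Fix a most probable source output $v_n^*$, and define

$$\Gamma_n(\gamma)=\sum_{v\ne v_n^*}P_{V^n}(v)\,G_n(\iota_n(v)+\gamma),\qquad
\kappa_n=\sup_t\Pr\{V^n\ne v_n^*,\ t<\iota_n\le t+1\}.$$

**Definition 2.2** Two channels are *spectrally equivalent* if they have the same set of spectra for every $n$. A source is *diffuse* if $\kappa_n\to0$.

For example, every nonuniform stationary memoryless source is diffuse, by the Kolmogorov-Rogozin inequality.

# 3 Fundamental Lemmas

In this section $n$ is fixed and omitted. Given an input $X$, draw independent codewords $X_v\sim P_{X|V}(\cdot|v)$ and put $U_v(y)=P_V(v)e^{i(X_v,y)}$. For every measurable $F\ge0$,

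$$\mathrm E\,F(V,U,Y)=\int\sum_v\mathrm E\big[U_v(y)F(v,U_v(y),y)\big]P_Y(dy). \tag{3.1}$$

In particular, $\sum_v\mathrm E\,U_v(y)=1$ for almost every $y$. Maximum a posteriori (MAP) decoding of this random code gives

$$1-\varepsilon^*\ge\int\mathrm E\max_vU_v(y)\,P_Y(dy). \tag{3.2}$$

If $X=\varphi(V)$, then $U_v(y)=P_{V|Y}(v|y)$, and the integral in (3.2) is the success probability of $\varphi$ under MAP decoding.

**Lemma 3.1 (Optimal form of Feinstein's lemma)** Let $g(u)=u(1-e^{-1/u})$ and $\Psi=\inf_X\mathrm E[1-g(U)]$. Then

$$\Psi-\frac1e\le\varepsilon^*\le\Psi.$$

**Remark 3.1** Since $1-g(u)\le\min\{1,1/(2u)\}$, the upper bound implies [3, Lemma 3.1]. The function $1-g(u)$ is also strictly smaller than the function $1/(1+u)$ given by the Poisson matching lemma [7]. Remark 4.2 shows that it cannot be lowered. □

*Proof of Lemma 3.1:* Fix $y$, and let $\mathrm E_y$ denote expectation given $Y=y$. By (3.1),

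$$\sum_v\Pr\{U_v(y)>t\}=\mathrm E_y\big[U^{-1}\mathbf 1\{U>t\}\big]\qquad(t>0).$$

Independence of the codewords and concavity of $1-e^{-z}$ therefore give

$$\Pr\{\max_vU_v(y)>t\}\ge1-\exp\Big(-\mathrm E_y\big[U^{-1}\mathbf 1\{U>t\}\big]\Big)\ge\mathrm E_y\big[(1-e^{-1/U})\mathbf 1\{U>t\}\big].$$

Integrating over $t$ and $y$ and using (3.2), we obtain $1-\varepsilon^*\ge\mathrm E\,g(U)$.

For the other bound, put $\chi(p)=pg(p)$. We have $\chi''(p)=2-(2+2/p+1/p^2)e^{-1/p}>0$ and $\chi'(1)=2-3/e<1$. Thus $p-\chi(p)$ increases on $[0,1]$, and $\chi(p)\ge p-1/e$ there. If $X=\varphi(V)$ has MAP success probability $s$, then

$$1-\Psi\ge\mathrm E\,g(U)=\mathrm E\sum_v\chi\big(P_{V|Y}(v|Y)\big)\ge\mathrm E\,\chi\big(\max_vP_{V|Y}(v|Y)\big)\ge s-\frac1e.$$

Take the supremum over $\varphi$. □

The next lemma compares the transmitted source output with its competitors only. For $\theta\ge1$, define

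$$D_\theta(v,y)=\sum_{v'\ne v}\mathrm E\big[U_{v'}(y)^\theta\big],\qquad R_\theta=\frac{U^\theta}{D_\theta(V,Y)}\in[0,\infty].$$

**Lemma 3.2 (Competing outputs)** For every $\theta\ge1$,

$$\varepsilon^*\le\inf_X\mathrm E\left[\frac1{1+R_\theta}\right]\le\Big(1+\frac1\theta\Big)\varepsilon^*.$$

**Remark 3.2** The use of Jensen's inequality below is the technique of Yassaee, Aref and Gohari [12]. The comparison of a tilted likelihood decoder with the MAP decoder follows Liu, Cuff and Verdú [13]. □

*Proof of Lemma 3.2:* We have $\max_vU_v\ge\sum_vU_v^{1+\theta}/\sum_vU_v^\theta$. In the $v$-th term, condition on $U_v$ and apply Jensen's inequality to the remaining part of the denominator. This gives

$$\mathrm E\max_vU_v(y)\ge\sum_v\mathrm E\left[U_v(y)\frac{U_v(y)^\theta}{U_v(y)^\theta+D_\theta(v,y)}\right].$$

The first inequality now follows from (3.1) and (3.2).

Next let $X=\varphi(V)$ have MAP success probability $s$, and put $q_v=P_{V|Y}(v|Y)$. Hölder's inequality gives $\sum_vq_v^\theta\le(\sum_vq_v^{1+\theta})^{1-1/\theta}$. Hence

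$$\mathrm E\frac{R_\theta}{1+R_\theta}=\mathrm E\frac{\sum_vq_v^{1+\theta}}{\sum_vq_v^\theta}\ge\mathrm E\max_vq_v^{1+1/\theta}\ge s^{1+1/\theta}\ge1-\Big(1+\frac1\theta\Big)(1-s).\qquad\square$$

**Lemma 3.3 (Decoupling of source and channel)** For every $\gamma>0$,

$$\Gamma(-\gamma)-2e^{-\gamma/2}\le\varepsilon^*\le\Gamma(\gamma)+2e^{-\gamma/2}.$$

*Proof:* We begin with the upper bound. Fix $\eta>0$. For each $v\ne v^*$, choose an input distribution $P_v$ whose own information density $i^{(v)}$ satisfies

$$\Pr\{i^{(v)}\le\iota(v)+\gamma\}\le G(\iota(v)+\gamma)+\eta.$$

Let $P_{v^*}$ be a point mass, and set $P_{X|V}(\cdot|v)=P_v$. Then $i=i^{(V)}+\log L$, where $L=P_{Y|V}(Y|V)/P_Y(Y)$. Since $\Pr\{L\le e^{-\gamma/2}\}\le e^{-\gamma/2}$, we get

$$\Pr\{V\ne v^*,\ U\le e^{\gamma/2}\}\le\Gamma(\gamma)+\eta+e^{-\gamma/2}. \tag{3.3}$$

Decode to the first $v\ne v^*$ with $U_v(y)>e^{\gamma/2}$, or to $v^*$ if there is none. An error requires either the event in (3.3) or $U_v(Y)>e^{\gamma/2}$ for some $v\ne V$. The codewords not sent are independent of $Y$. By Markov's inequality and $\sum_v\mathrm E\,U_v(y)=1$, the latter event has probability at most $e^{-\gamma/2}$. Let $\eta\to0$.

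For the lower bound we use the lemma of Verdú and Han [4]: a code for $m$ equiprobable messages has error probability at least $\Pr\{i\le\log m-\beta\}-e^{-\beta}$ for every $\beta>0$, where the input is the transmitted codeword. Fix any joint source-channel code, and let $\varepsilon(v)$ be its error probability given $V=v$. For $0\le a\le1$, put

$$E_a=\{v:G(\iota(v)-\gamma)>a+e^{-\gamma/2}\}.$$

We claim that

$$\Pr\{V\in E_a,\ \varepsilon(V)\le a\}\le e^{-\gamma/2}. \tag{3.4}$$

Otherwise there is a finite set $J\subset E_a$ with $P_V(J)>e^{-\gamma/2}$ on which $\varepsilon(v)\le a$. The code restricted to $J$ shows that $G(\log|J|-\gamma/2)\le a+e^{-\gamma/2}$. But the most probable $v\in J$ satisfies $\iota(v)-\gamma<\log|J|-\gamma/2$, which contradicts $v\in E_a$.

By (3.4), $\Pr\{V\in E_a\}\le\Pr\{\varepsilon(V)>a\}+e^{-\gamma/2}$. Integration over $a$ yields

$$\mathrm E\,G(\iota-\gamma)-e^{-\gamma/2}\le\mathrm E\,\varepsilon(V)+e^{-\gamma/2}.$$

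Since $\mathrm E\,G(\iota-\gamma)\ge\Gamma(-\gamma)$, the proof is complete. □

**Lemma 3.4 (Two channels with the same spectra)** For integers $M\ge2$ and $N\ge1$, there are channels $W$ and $\widetilde W$ with the same set of spectra, one of which is the point mass at $\log M$, and with the following property. For every source with probabilities $p_1\ge p_2\ge\cdots$ (padded with zeros if necessary),

$$1-\varepsilon^*(V,W)=M\sum_{j\ge1}(p_j-p_{j+1})\min\Big\{\frac jM,1\Big\}, \tag{3.5}$$

$$1-\varepsilon^*(V,\widetilde W)\le M\sum_{j\ge1}(p_j-p_{j+1})\min\Big\{\frac jM,\ 1,\ 1-\Big(1-\frac1M\Big)^j+\frac{j^2}N\Big\}. \tag{3.6}$$

**Remark 3.3** Channels whose output is a random set containing the input are known to force the success probability $1-1/e$; see Barman and Fawzi [14] and Li [15]. What is new here is that $\widetilde W$ reproduces *every* spectrum of a channel that has a perfect code. □

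*Proof of Lemma 3.4:* Outputs are triples $y=(\omega,\pi,\tau)$, where $\omega,\tau\in[0,1)$ and $\pi$ is a permutation of $\{0,\dots,N-1\}$. Let $Q$ be the uniform distribution on such triples. For $s\in[0,1)$, put

$$T_y(s)=\frac{\pi(\lfloor Ns\rfloor)+\{Ns+\tau\}}N,$$

where the braces denote the fractional part. For fixed $y$, the map $T_y$ preserves Lebesgue measure. For fixed $s$, under $Q$, the value $T_y(s)$ is uniform and independent of $\omega$.

An input of $\widetilde W$ is a pair $x=(f,s)$, where $s\in[0,1)$ and $f:[0,1)\to[0,1]$ is nondecreasing and right-continuous with integral $1/M$. Associate with it the set

$$A_x=\{y:T_y(s)<f(\omega)\}.$$

The channel $W$ has these inputs and $M$ more, whose sets are $\{y:\lfloor M\omega\rfloor=m\}$ for $m=0,\dots,M-1$. Every set has $Q(A_x)=1/M$. In both channels, input $x$ produces the output distribution $Q(\cdot\,|A_x)$.

*Spectra.* Given any input distribution for $W$, put $h(y)=P_X\{x:y\in A_x\}$. Then $dP_Y/dQ=Mh$ and $i=-\log h(Y)$. So the spectrum depends only on the distribution of $h$ under $Q$. Let $f$ be the right-continuous quantile function of that distribution. It takes values in $[0,1]$ and has integral $1/M$. The input $(f,s)$ of $\widetilde W$, with $s$ uniform, has the corresponding function $\tilde h(y)=f(\omega)$, and therefore the same spectrum. The converse inclusion is immediate. The choice $f\equiv1/M$ gives $i\equiv\log M$.

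*Unions.* We show that any inputs $x_m=(f_m,s_m)$, $1\le m\le j$, of $\widetilde W$ satisfy

$$Q\Big(\bigcup_{m\le j}A_{x_m}\Big)\le1-\Big(1-\frac1M\Big)^j+\frac{j^2}N. \tag{3.7}$$

Put $b_m=\lfloor Ns_m\rfloor$. To each distinct value $b$ among them attach an independent uniform variable $\zeta_b\in[0,1)$. Outside an event of probability at most $j(j-1)/(2N)$, the integers $\lfloor N\zeta_b\rfloor$ are distinct. We can couple $\pi$ with the $\zeta_b$, independently of $(\omega,\tau)$, so that $\pi(b)=\lfloor N\zeta_b\rfloor$ in that case. Then $|T_y(s_m)-\zeta_{b_m}|<1/N$ for all $m$. Consequently

$$Q\Big(\bigcap_mA_{x_m}^c\Big)\ge\Pr\{\zeta_{b_m}\ge f_m(\omega)\text{ for all }m\}-\frac jN-\frac{j(j-1)}{2N}\ge\int_0^1\prod_m(1-f_m(\omega))\,d\omega-\frac{j^2}N.$$

The factors are nonnegative and nonincreasing. By Chebyshev's integral inequality, the last integral is at least $(1-1/M)^j$. This proves (3.7).

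*Codes.* If the $j$-th source output is encoded as $x_j$, the MAP success probability is

$$M\int\max_jp_j\mathbf 1_{A_{x_j}}\,dQ=M\sum_j(p_j-p_{j+1})\,Q\Big(\bigcup_{m\le j}A_{x_m}\Big).$$

The $j$-th union has measure at most $\min\{j/M,1\}$. The $M$ additional inputs of $W$ attain this bound for all $j$ at once, which gives (3.5). Inequality (3.6) follows from (3.7). □

# 4 Theorems on Transmissibility

Define the *competing output measure*

$$\widehat P_{Y^n}(\cdot|v)=\sum_{v'\ne v}P_{V^n}(v')P_{Y^n|V^n}(\cdot|v').$$

This is $P_{Y^n}$ with the term belonging to $v$ deleted. The ratio $W^n(y|x)/\widehat P_{Y^n}(y|v)$ means $e^{i_n(x,y)}/(1-P_{V^n|Y^n}(v|y))$, and it may be infinite.

**Theorem 4.1 (Necessary and sufficient condition)** A general source $\mathbf V$ is transmissible over a general channel $\mathbf W$ if and only if, for some channel input $\mathbf X$ and some sequence $\{\gamma_n\}$ satisfying (1.2),

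$$\lim_{n\to\infty}\Pr\left\{\frac1n\log\frac{W^n(Y^n|X^n)}{\widehat P_{Y^n}(Y^n|V^n)}\le\frac1n\log\frac1{P_{V^n}(V^n)}+\gamma_n\right\}=0. \tag{4.1}$$

**Remark 4.1** Since $\widehat P_{Y^n}\le P_{Y^n}$, every input that satisfies Han's sufficient condition also satisfies (4.1). As in [3], necessity is witnessed by an input induced by a code, so the theorem is a characterization and not an algorithm. The conditions of Theorems 5.2 and 6.1 are more explicit. □

*Proof of Theorem 4.1:* Write $R_{n,\theta}$ for the variable $R_\theta$ at block length $n$. Since $D_1(v,y)=1-P_{V^n|Y^n}(v|y)$, the event in (4.1) is $\{\log R_{n,1}\le n\gamma_n\}$. By Lemma 3.2 with $\theta=1$, transmissibility is equivalent to the existence of inputs for which $R_{n,1}\to\infty$ in probability. This holds if and only if $\Pr\{\log R_{n,1}\le a_n\}\to0$ for some $a_n\to\infty$. We may take $0<a_n\le\sqrt n$ and put $\gamma_n=a_n/n$. □

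One might hope to reach an exact condition without leaving the random variables of (1.1), by using the whole family of their joint distributions. The next theorem shows that this is impossible.

**Theorem 4.2 (Resolution of the information spectrum)**

1) Suppose that two source-channel pairs have, at block length $n$, the same set of joint distributions of $(\iota_n,i_n)$ as the input varies. Then their minimum error probabilities differ by at most $1/e$.

2) Let $\mathbf V$ be a sequence of independent fair bits, and let $0\le\varepsilon<1$. There are channels $\mathbf W$ and $\widetilde{\mathbf W}$ for which these sets coincide for every $n$, while

$$\varepsilon_n^*(\mathbf V,\mathbf W)\to\varepsilon,\qquad\varepsilon_n^*(\mathbf V,\widetilde{\mathbf W})\to\varepsilon+\frac{1-\varepsilon}e.$$

Thus the constant in 1) is optimal. Moreover, for no $\varepsilon$ is there a condition on these joint distributions alone that is necessary and sufficient for $\varepsilon$-transmissibility.

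*Proof:* 1) The two pairs have the same value of $\Psi$ in Lemma 3.1.

2) Use Lemma 3.4 with $M=2^n$ and $N=nM^2$. Since $\iota_n$ is constant, equality of the sets of spectra implies equality of the sets of joint distributions. By (3.5), the error probability over $W^n$ is zero. By (3.6), that over $\widetilde W^n$ is at least $(1-1/M)^M-1/n$, and by 1) it is at most $1/e$. This settles $\varepsilon=0$.

For $\varepsilon>0$, replace the output of each channel by an erasure symbol with probability $\varepsilon$, independently of everything else. Each spectrum is then mixed with the point mass at zero, with the same weights for both channels. Each optimal success probability $s$ becomes $(1-\varepsilon)s+\varepsilon2^{-n}$. □

**Remark 4.2 (Optimality of Lemma 3.1)** Suppose that $F$ is continuous and that $\varepsilon^*\le\mathrm E\,F(U)$ for all sources, channels and inputs. Then $F\ge1-g$. Indeed, for rational $u>0$, take a uniform source on $M/u$ points, the channel $\widetilde W$ with $N=M^3$, and the input with $i\equiv\log M$. Then $U\equiv u$, and letting $M\to\infty$ in (3.6) gives $F(u)\ge1-g(u)$. □

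# 5 $\varepsilon$-Transmissibility Theorems

Taking $\theta=n$ in Lemma 3.2 gives at once an exact condition with no hypothesis on the source or the channel.

**Theorem 5.1 (Necessary and sufficient condition for every $\varepsilon$)** A general source $\mathbf V$ is $\varepsilon$-transmissible over a general channel $\mathbf W$ if and only if, for some channel input $\mathbf X$,

$$\limsup_{n\to\infty}\mathrm E\left[\frac1{1+R_{n,n}}\right]\le\varepsilon.\qquad\square$$

We now determine when the ordinary spectra of the channel are enough.

**Theorem 5.2 (Sources for which the spectra suffice)** For a general source $\mathbf V$, the following conditions are equivalent.

1) $\mathbf V$ is diffuse.

2) For every general channel $\mathbf W$,

$$\varepsilon_n^*(\mathbf V,\mathbf W)=\sum_{v\ne v_n^*}P_{V^n}(v)\inf_{X^n}\Pr\left\{\log\frac{W^n(Y^n|X^n)}{P_{Y^n}(Y^n)}\le\log\frac1{P_{V^n}(v)}\right\}+o(1). \tag{5.1}$$

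3) For every spectrally equivalent pair of channels, $\varepsilon_n^*(\mathbf V,\mathbf W)-\varepsilon_n^*(\mathbf V,\widetilde{\mathbf W})\to0$.

Moreover, for every source, channel and $n$, the remainder in (5.1) has absolute value at most $\kappa_n\big(3+4\log(1/\kappa_n)\big)$, read as zero if $\kappa_n=0$.

**Remark 5.1** The sum in (5.1) is $\Gamma_n(0)$. It contains no $\gamma_n$ and no optimization over joint distributions of source and input. The idea of letting the input distribution depend on the class of the source output goes back to Csiszár [16]. The switched Gaussian convolution of Yaguchi and Hayashi [11], obtained for Markov sources and discrete memoryless channels, has the form (5.1) with Gaussian spectra. □

*Proof of Theorem 5.2:*

1) ⇒ 2): If $\kappa_n=0$, the source is deterministic and there is nothing to prove. Otherwise put $t_a=\inf\{t:G_n(t)>a\}$. The inequalities $G_n(\iota_n-\gamma)\le a<G_n(\iota_n+\gamma)$ imply $|\iota_n-t_a|\le\gamma$. Integrating over $a\in[0,1]$, we find

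$$\Gamma_n(\gamma)-\Gamma_n(-\gamma)\le\sup_t\Pr\{V^n\ne v_n^*,\ |\iota_n-t|\le\gamma\}\le(2\gamma+1)\kappa_n. \tag{5.2}$$

By Lemma 3.3, $|\varepsilon_n^*-\Gamma_n(0)|\le(2\gamma+1)\kappa_n+2e^{-\gamma/2}$. The choice $\gamma=2\log(1/\kappa_n)$ gives the stated bound.

2) ⇒ 3): Spectrally equivalent channels have the same function $G_n$.

3) ⇒ 1): Suppose that for some $c>0$ and infinitely many $n$ there is a $t=t_n$ with

$$\Pr\{V^n\ne v_n^*,\ t<\iota_n\le t+1\}\ge c.$$

Fix such an $n$, and order the source probabilities as $p_1\ge p_2\ge\cdots$. Let $j_0$ be the number of them that are at least $e^{-t-1}$. Then $\max\{2,ce^t\}\le j_0\le e^{t+1}$. Put

$$M=\lceil2e^{t+1}\rceil\le3e^{t+1},\qquad N=nM^2.$$

Since $p_{M+1}\le1/M\le e^{-t-1}/2$, we have

$$M\sum_{j=j_0}^M(p_j-p_{j+1})=M(p_{j_0}-p_{M+1})\ge1.$$

For $j_0\le j\le M$, Bonferroni's inequality gives

$$\frac jM-1+\Big(1-\frac1M\Big)^j\ge\binom j2\frac1{M^2}-\binom j3\frac1{M^3}\ge\frac{j^2}{6M^2}\ge\frac{c^2}{400}.$$

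Use the channels of Lemma 3.4 at these block lengths, and let the two channels coincide at all others. Subtract (3.6) from (3.5). Every term of the difference is nonnegative, so for all large $n$ in the subsequence,

$$\varepsilon_n^*(\mathbf V,\widetilde{\mathbf W})-\varepsilon_n^*(\mathbf V,\mathbf W)\ge\frac{c^2}{400}-\frac1n.$$

This contradicts 3). □

**Corollary 5.1 ($\varepsilon$-Domination)** A diffuse source is $\varepsilon$-transmissible over a general channel if and only if $\limsup_n\Gamma_n(0)\le\varepsilon$. If in addition $P_{V^n}(v_n^*)\to0$, then Han's sufficient condition, namely (1.1) with the plus sign for some $\{\gamma_n\}$ satisfying (1.2), is also necessary.

*Proof:* The first statement follows from (5.1). For the second, choose $\gamma_n$ satisfying (1.2) with $n\gamma_n\kappa_n\to0$. Apply (3.3) with $\gamma=2n\gamma_n$ and $\eta=1/n$. By (5.2) and (5.1), the resulting input satisfies

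$$\Pr\{\log U_n\le n\gamma_n\}\le\Gamma_n(0)+o(1)=\varepsilon_n^*+o(1).\qquad\square$$

# 6 Transmissibility for Stationary Memoryless Sources and Channels

In this section $\mathbf V$ is stationary memoryless, with distribution $p$ on a countable alphabet. We put $\xi=\log(1/p(V_1))$, so that the entropy is $H=\mathrm E\,\xi\le\infty$. The channel is stationary memoryless, with finite alphabets, transition matrix $W$ and capacity $C$.

**Theorem 6.1 (Single-letter condition)** The source $\mathbf V$ is transmissible over $\mathbf W$ if and only if one of the following holds.

1) $H<C$.

2) $H=C$, the source is uniform on $k$ letters, and $W$ has $k$ input letters whose output distributions have pairwise disjoint supports.

3) $H=C$, the source has infinite support, and

$$\lim_{x\to\infty}\frac{x\Pr\{\xi>x\}}{\mathrm E(\xi-x)^+}=0. \tag{6.1}$$

**Remark 6.1** For a finite source alphabet, transmission at $H=C$ is therefore possible only when it can be done letter by letter without error. If $H=C$ and the variance of $\xi$ is finite and positive, impossibility is what second-order analysis [6], [10], [11] leads one to expect. That analysis does not cover infinite variance. Nor does it decide the case of a uniform source and a channel of zero dispersion, where the bounds of Polyanskiy, Poor and Verdú [17] leave an undetermined constant. Condition (6.1) is a one-sided form of the random-walk criterion of Kesten and Maller [18]; we include a proof of the version we need. □

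Discard the output letters that cannot occur, and let $Q$ be the capacity-achieving output distribution. By [19, Section 4.5], $Q(y)>0$ for all $y$, and $D(W(\cdot|x)\|Q)\le C$ for all $x$, with equality on the support of a capacity-achieving input. For $W(y|x)>0$, put

$$\ell(x,y)=\log\frac{W(y|x)}{Q(y)}-C,$$

and let $B\ge1$ bound $|\ell|$. When the word $\mathbf x$ is sent, $S_{\mathbf x}=\sum_j\ell(x_j,Y_j)$ is a sum of independent terms with nonpositive means. Its variance is at most $nB^2$.

**Lemma 6.1** Suppose that $H<\infty$ and $\xi$ is not constant. If $\xi$ is unbounded and satisfies (6.1), then $(\iota_n-nH)/\sqrt n\to-\infty$ in probability. Otherwise, for every $K>0$,

$$\limsup_{n\to\infty}\Pr\{\iota_n-nH\ge K\sqrt n\}>0.$$

*Proof:* Write $\iota_n=\xi_1+\dots+\xi_n$ with independent copies of $\xi$. Put $\bar F(x)=\Pr\{\xi>x\}$ and $\Lambda(x)=\mathrm E(\xi-x)^+=\int_x^\infty\bar F$.

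Assume first that $\xi$ is unbounded and (6.1) holds. Almost everywhere,

$$(x\Lambda(x))'=\Lambda(x)-x\bar F(x)=(1-o(1))\Lambda(x).$$

Hence $x\Lambda(x)\to\infty$ and $x\Lambda(x)\sim\int_0^x\Lambda$. It follows that

$$\mathrm E\min\{\xi,x\}^2=2\int_0^xu\bar F(u)\,du=o(x\Lambda(x)).$$

Define $x_n\to\infty$ by $x_n=n\Lambda(x_n)$. Then $n\bar F(x_n)\to0$ by (6.1), so $\iota_n=\sum_j\min\{\xi_j,x_n\}$ with probability tending to one. This sum has mean $nH-x_n$ and variance $o(x_n^2)$. Thus $(\iota_n-nH)/x_n\to-1$ in probability. Since $x_n^2/n=x_n\Lambda(x_n)\to\infty$, the first assertion follows.

If $\xi$ is bounded, the second assertion follows from the central limit theorem. In the remaining case there are $c>0$ and a sequence $x\to\infty$ with $x\bar F(x)\ge c\Lambda(x)>0$. Along this sequence put

$$n=\lceil1/\bar F(x)\rceil,\qquad\sigma^2=n\operatorname{Var}\min\{\xi,x\},\qquad Z_x=\frac1\sigma\sum_{j\le n}\big(\min\{\xi_j,x\}-H+\Lambda(x)\big).$$

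For $x\ge2H$ we have $\sigma^2\ge n\bar F(x)x^2/4\ge x^2/4$. The centered summands of $Z_x$ therefore lie in $[-H/\sigma,2]$, and $\mathrm E Z_x^4\le7$. A subsequence of $Z_x$ thus converges in distribution to a variable $Z$ of variance one.

As a limit of sums of $n\to\infty$ independent identically distributed terms, $Z$ is infinitely divisible [20, Chapter XVII]. Its Lévy measure vanishes on $(-\infty,0)$, because $H/\sigma\to0$. So $Z$ has a Gaussian component or positive jumps, and $\Pr\{Z>b\}>0$ for every $b$. Finally,

$$\iota_n-nH\ge\sigma Z_x-n\Lambda(x),\qquad n\Lambda(x)\le2x/c\le4\sigma/c,$$

and $\sqrt n/\sigma$ stays bounded since $\xi$ is not constant. This proves the second assertion. □

**Lemma 6.2** Let the source be uniform on $k$ letters, with $\log k=C$. If $W$ does not have $k$ inputs with pairwise disjoint output supports, then $\inf_n\varepsilon_n^*>0$.

*Proof:* Call a letter $x$ *flat* if $\ell(x,y)=0$ whenever $W(y|x)>0$. The output support of a flat letter has $Q$-measure $1/k$. Call a word flat if all its letters are flat. By Jensen's inequality there is a $c_0\in(0,1]$ such that $\mathrm E\,e^{-\ell(x,Y)}\ge1+c_0$ for every nonflat letter $x$.

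*Step 1: a good code has few nonflat codewords.* There is a constant $r_0$ such that

$$\Pr\{S_{\mathbf x}\le-\log8\}\ge\tfrac14$$

for every word with more than $r_0$ nonflat letters. To see this, note that for a nonflat letter, $\ell(x,Y)$ either has positive variance or is a negative constant. If a word has at least $r_1$ letters of the first kind, with $r_1$ a large constant, the bound follows from the Berry-Esseen theorem and $\mathrm E S_{\mathbf x}\le0$. If it has fewer, these letters contribute at most $Br_1$. For large $r_0$, the letters of the second kind then force $S_{\mathbf x}\le-\log8$.

Put $\lambda=\min\{1/8,e^{-Br_0}\}$. Every nonflat word satisfies

$$\mathrm E\min\{1,\lambda e^{-S_{\mathbf x}}\}\ge\lambda(1+c_0). \tag{6.2}$$

Indeed, with more than $r_0$ nonflat letters the left side is at least $8\lambda/4$. With at most $r_0$ it equals $\lambda\,\mathrm E\,e^{-S_{\mathbf x}}$. For a flat word the left side equals $\lambda$.

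Consider a code with codewords $\mathbf x_1,\dots,\mathbf x_{k^n}$ and MAP error probability $\delta$. Let $\beta$ be the fraction of nonflat codewords, and put $w_m(\mathbf y)=W^n(\mathbf y|\mathbf x_m)/(k^nQ^n(\mathbf y))$. Writing $\mathrm E_Q$ for expectation under $Q^n$, we have

$$1-\delta=\mathrm E_Q\max_mw_m\le\lambda+\sum_m\mathrm E_Q(w_m-\lambda)^+=\lambda+1-k^{-n}\sum_m\mathrm E\min\{1,\lambda e^{-S_{\mathbf x_m}}\}.$$

By (6.2),

$$\delta\ge\lambda c_0\beta. \tag{6.3}$$

*Step 2: the flat codewords cannot nearly tile the output space.* Let $\nu(\mathbf y)$ be the number of flat codewords whose output support contains $\mathbf y$. For a flat codeword, $w_m$ is the indicator of that support. Hence $\mathrm E_Q\nu=1-\beta$ and $1-\delta\le Q^n\{\nu\ge1\}+\beta$. It follows that

$$Q^n\{\nu=0\}\le\delta+\beta,\qquad Q^n\{\nu\ge2\}\le\mathrm E_Q\nu-Q^n\{\nu\ge1\}\le\delta.$$

Fix $y_2,\dots,y_n$, and suppose that $\nu(y,y_2,\dots,y_n)=1$ for every $y$. Consider the flat codewords compatible with $y_2,\dots,y_n$. The supports of their first letters partition the output alphabet into sets of $Q$-measure $1/k$. This gives $k$ inputs with disjoint supports, contrary to assumption.

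So for every $y_2,\dots,y_n$ there is a $y$ at which $\nu\ne1$. Using (6.3), we conclude that

$$\min_yQ(y)\le Q^n\{\nu\ne1\}\le2\delta+\beta\le\Big(2+\frac1{\lambda c_0}\Big)\delta.$$

None of the constants depends on $n$. □

*Proof of Theorem 6.1:* Chebyshev's inequality for an independent capacity-achieving input gives

$$G_n(nC-K\sqrt n)\le B^2/K^2\qquad(K>0). \tag{6.4}$$

For an arbitrary input, $i_n-nC=S_{X^n}-\log\big(P_{Y^n}(Y^n)/Q^n(Y^n)\big)$. The logarithm is below $-\sqrt n$ with probability at most $e^{-\sqrt n}$, and $\Pr\{S_{X^n}>2B\sqrt n\}\le1/4$. Therefore

$$G_n(nC+3B\sqrt n)\ge\tfrac34-e^{-\sqrt n}. \tag{6.5}$$

Apply Lemma 3.3 with $\gamma=\sqrt n$. By (6.4), the source is transmissible if $(\iota_n-nC)/\sqrt n\to-\infty$ in probability. By (6.5), a nondeterministic source, for which $P_{V^n}(v_n^*)\to0$, is not transmissible if

$$\limsup_{n\to\infty}\Pr\{\iota_n-nC\ge(3B+1)\sqrt n\}>0.$$

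The law of large numbers now settles the cases $H<C$ and $H>C$. If $H=C$ and the source is not uniform, Lemma 6.1 shows that transmissibility is equivalent to 3); note that $\xi$ is unbounded exactly when the support is infinite. If $H=C$ and the source is uniform, then 2) gives a code with zero error, and Lemma 6.2 shows that 2) is necessary. □

**Example 6.1** Let the input alphabet be $\{1,2,3,4\}$. On input $x$, the channel outputs the unordered pair $\{x,x'\}$, with $x'$ uniform over the other three letters. Then $C=\log2$, and the uniform input gives $i_n=n\log2$ with probability one. A source of fair bits therefore satisfies Han's necessary condition with $\varepsilon=0$. But any two inputs share an output, so the source is not transmissible. □

**Example 6.2** Let $p(v)$ be proportional to $1/\big(v(\log v)^2(\log\log v)^2\big)$ for $v\ge3$. For a constant $a>0$, we have $\Pr\{\xi>x\}\sim a/(x\log^2x)$ and $\mathrm E(\xi-x)^+\sim a/\log x$. Thus $H<\infty$ and (6.1) holds. This source is transmissible over *every* discrete memoryless channel whose capacity equals its entropy. □

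**Remark 6.2** Theorem 6.1 concerns $\varepsilon=0$. For nonuniform memoryless sources, (5.1) covers all $\varepsilon$. For a uniform source at capacity over a channel of zero dispersion without $k$ disjoint inputs, as in Example 6.1, Lemmas 6.2 and 3.1 place $\varepsilon_n^*$ between a positive constant and $1/e$. Theorem 5.1 still applies there, but we have not found a single-letter expression for $\limsup_n\varepsilon_n^*$. □

# References

[1] C. E. Shannon, "A mathematical theory of communication," *Bell System Technical Journal*, vol. 27, pp. 379-423, 623-656, 1948

[2] S. Vembu, S. Verdú and Y. Steinberg, "The source-channel separation theorem revisited," *IEEE Transactions on Information Theory*, vol. 41, no. 1, pp. 44-54, 1995

[3] T. S. Han, "An information-spectrum approach to joint source-channel coding," arXiv:math/0005058, 2000; revised as "Joint source-channel coding revisited: Information-spectrum approach," arXiv:0712.2959, 2007

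[4] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Transactions on Information Theory*, vol. 40, no. 4, pp. 1147-1157, 1994

[5] A. Tauste Campo, G. Vazquez-Vilar, A. Guillén i Fàbregas and A. Martinez, "Random-coding joint source-channel bounds," *Proc. IEEE International Symposium on Information Theory*, 2011

[6] V. Kostina and S. Verdú, "Lossy joint source-channel coding in the finite blocklength regime," arXiv:1209.1317, 2012

[7] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018

[8] G. Vazquez-Vilar, A. Tauste Campo, A. Guillén i Fàbregas and A. Martinez, "Bayesian M-ary hypothesis testing: The meta-converse and Verdú-Han bounds are tight," *IEEE Transactions on Information Theory*, vol. 62, no. 5, 2016

[9] N. Elkayam and M. Feder, "One-shot information theory via the pairwise error probability: Lossy, joint source-channel, erasure, and multiuser coding," arXiv:2608.15169, 2026

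[10] D. Wang, A. Ingber and Y. Kochman, "The dispersion of joint source-channel coding," arXiv:1109.6310, 2011

[11] R. Yaguchi and M. Hayashi, "Second order analysis for joint source-channel coding with Markovian source," arXiv:1701.03290, 2017

[12] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696, 2013

[13] J. Liu, P. Cuff and S. Verdú, "On α-decodability and α-likelihood decoder," *Proc. 55th Allerton Conference on Communication, Control, and Computing*, 2017

[14] S. Barman and O. Fawzi, "Algorithmic aspects of optimal channel coding," *IEEE Transactions on Information Theory*, vol. 64, no. 2, 2018

[15] C. T. Li, "One-cold Poisson channel: A simple continuous-time channel with zero dispersion," arXiv:2601.09894, 2026

[16] I. Csiszár, "Joint source-channel error exponent," *Problems of Control and Information Theory*, vol. 9, pp. 315-328, 1980

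[17] Y. Polyanskiy, H. V. Poor and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Transactions on Information Theory*, vol. 56, no. 5, pp. 2307-2359, 2010

[18] H. Kesten and R. A. Maller, "Infinite limits and infinite limit points of random walks and trimmed sums," *Annals of Probability*, vol. 22, pp. 1473-1513, 1994

[19] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, New York, 1968

[20] W. Feller, *An Introduction to Probability Theory and Its Applications*, vol. II, 2nd ed., Wiley, New York, 1971
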